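\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\inc}{\mathfrak{i}}
\newcommand{\bd}{\mathbf{d}}
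\newcommand{\bw}{\mathbf{w}}
\newcommand{\pdb}{\bar{\partial}}
\newcommand{\Osf}{\cO_{\mathrm{sf}}}
\newcommand{\Oin}{\cO_{\mathrm{in}}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Euler fields, volume forms, and a conjecture of Fukaya}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Leung and Ma proved a tropical form of a conjecture of Fukaya: the
Maurer--Cartan equation of a maximally degenerate Calabi--Yau log variety has a
solution which smooths the variety, and whose asymptotics form a consistent
scattering diagram. We give a shorter proof in the same generality. The main
observation is that the product of the Lie derivatives along the Euler fields of
a toric local model vanishes on the central fiber. Together with Hodge-to-de Rham
degeneracy this solves the equation, with no holomorphic Poincar\'e lemma and no
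Batalin--Vilkovisky formalism. The diagram is then read off from volume
preserving charts on the smoothing.
\end{abstract}

\maketitle

\section{Introduction}

The SYZ picture of mirror symmetry \cite{SYZ} provides a semi-flat complex
structure over the smooth part of an affine manifold $B$, and this structure must
be corrected before it extends over the singular locus. Fukaya
\cite[Conj.~5.3]{Fu} conjectured that the correction is a Maurer--Cartan element
concentrating along gradient flow trees in the base. Kontsevich--Soibelman
\cite{KS} and Gross--Siebert \cite{GS3} described the correction combinatorially,
by consistent scattering diagrams. Chan, Leung and Ma restated the conjecture in
terms of such diagrams, and proved it locally in \cite{CLM1} and globally in
\cite{CLM}.

The purpose of this paper is to give a simpler proof of the global result,
\cite[Thm.~1.1]{CLM}. We state it together with the more precise assertions of
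which it is composed, \cite[Thm.~4.18, \S5.3.2, Thm.~5.24]{CLM}.

\begin{theorem}\label{thm:main}
Let $X^\dagger$ be a maximally degenerate Calabi--Yau log variety as in
\S\ref{sec:setting}.
\begin{enumerate}
\item Every $k^{\text{th}}$-order solution of the Maurer--Cartan equation
$$\pdb\phi+\tfrac12[\phi,\phi]+\mathfrak l=0$$
has a holomorphic volume form, and every pair consisting of a solution and a
holomorphic volume form lifts to order $k+1$. In particular, there is a solution
over $\C[[q]]$.
\item Every solution $\phi$ over $\C[[q]]$ defines a smoothing of $X^\dagger$.
\item Over the semi-flat locus $W_0\subset B$, every such $\phi$ is carried by a
gauge to a divergence free solution $\zeta$. For any such gauge and any $k$, the
asymptotic support of $\zeta$ and the jumps across it define a consistent
$k^{\text{th}}$-order scattering diagram $\sD(\phi)$. Its wall-crossing sheaf is
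the structure sheaf of the smoothing, pushed forward to $B$ and restricted to the
complement of the joints in $W_0$.
\end{enumerate}
\end{theorem}

Here is how the proof goes, and where it differs from the earlier one.

The known proofs of (1) \cite{CLM2,CLM,Fe} have two stages. One first shows that
de Rham classes of the central fiber lift to all orders. This uses a holomorphic
Poincar\'e lemma for the local models, whose proof requires an explicit
description of the analytic log forms at the singular points; see
\cite[Thm.~1.10]{FFR} and the discussion following it. One then applies an
abstract unobstructedness theorem to the Batalin--Vilkovisky algebra of all
polyvector fields with an extra formal parameter, and removes the unwanted
components of the solution.

We obtain the first stage from one identity. Each component $D_i$ of the central
fiber of a toric local model is fixed by a one-parameter subgroup, whose generator
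$E_i$ lifts $q\partial_q$. Every Lie derivative $\cL_{E_i}$ induces the residue of
the Gauss--Manin connection, while
$$\cL_{E_1}\cdots\cL_{E_r}=0$$
on the central fiber, because the $i^{\text{th}}$ factor vanishes generically on
$D_i$. So the residue is nilpotent, and classes lift by a comparison of
eigenvalues. No local cohomology is computed. For the second stage, we write the
equations for $\phi$ and its volume form $\Omega$ as a single equation
$\bd_\phi\Omega=0$. The error at each order is exact by the first stage. Hodge
theory gives it a primitive with only two components, and these are the
corrections to $\Omega$ and $\phi$.

For (3), we divide $\Omega$ by its period. It then becomes the standard
logarithmic volume form in suitable local charts. A partition of unity patches
these charts into a gauge which is a step function, and its jumps are the
wall-crossing factors. This dispenses with the comparison of two dgBV algebras in
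\cite[Lem.~5.10]{CLM}, the computation of log forms in \cite[\S4.2]{CLM}, the
normalization through top degree cohomology in \cite[\S4.4.1]{CLM}, and the
wall-by-wall gauge fixing of \cite{LMY}. As in \cite{CLM}, consistency follows
from a Hartogs property, which we prove in Appendix~\ref{sec:hartogs}.

Several of the ideas are old. Bounding the eigenvalues of the residue by a local
calculation with lifts of $q\partial_q$ comes from Katz's proof of the monodromy
theorem for normal crossings \cite{Ka}; see also \cite[Prop.~2.20]{St}. The passage
from eigenvalues to freeness of cohomology can be found in \cite[Thm.~3.5]{Ch}.
For the varieties considered here the residue was computed by other means in
\cite[\S5.1]{GS2}. The curved de Rham differential is from \cite{CLM2}. Our use of
it is an instance of Kodaira's principle that cohomology annihilates obstructions,
in the form developed in \cite{Cl,FM,IM}; see \cite{Zo} for a recent version for
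pairs in positive characteristic. The constant term of a volume form is the residue
of \cite[\S7.2]{KS}, and the normal form is a formal version of Moser's argument
\cite{Mo}. We do not need the hypothesis $H^1(B,\mathbb Q)=0$ of \cite{CLM}; it had
already been removed from (1) by Felten \cite{Fe}.

\begin{remark}
From \cite{CLM} we take the setting and the definitions needed to state the
theorem. In particular, scattering diagrams are meant in the sense of that paper:
a wall-crossing factor need not be related to the direction of its wall, and walls
may accumulate outside $W_0$. Besides standard complex analysis, we quote the basic
properties of the local models and the Hodge-to-de Rham degeneracy of the central
fiber from \cite{GS1,GS2,FFR}. These results are stated below, and all of them are
also quoted in \cite{CLM}.
\end{remark}

\section*{List of notations}

\begin{center}
\begin{tabular}{lll}
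$\nu\colon X\to B$, $W_0$ & \S\ref{subsec:moment} & modified moment map, semi-flat locus\\
$\cO_\alpha$, $\fg_\alpha$ & \S\ref{subsec:models} & functions and relative log vector fields of a local model\\
$\cK_\alpha$, $\widetilde\cK_\alpha$ & \S\ref{subsec:models} & its relative and absolute log forms\\
$\sT^*$ & \S\ref{subsec:mc} & tropical differential forms\\
$L$, $\cA$, $\widetilde\cA$ & \S\ref{subsec:mc} & gluings of $\sT\otimes\fg_\alpha$, $\sT\otimes\cK_\alpha$, $\sT\otimes\widetilde\cK_\alpha$\\
$\cO_\phi$ & \S\ref{subsec:smoothing} & functions on the smoothing defined by $\phi$\\
$\Osf$, $\Oin$, $\cO_\sD$ & \S\ref{subsec:diagrams} & semi-flat, initial and wall-crossing sheaves\\
$\omega_0$, $\fh$ & \S\ref{subsec:diagrams} & standard volume form, vector fields preserving it
\end{tabular}
\end{center}

\begin{notation}
Put $R=\C[[q]]$ and $R_k=R/(q^{k+1})$. An object $\cF$ over $R$ is a compatible
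system of objects ${}^k\cF$ over the rings $R_k$. We omit $k$ when it is fixed or
arbitrary. All spaces are complex analytic, commutators are graded, and $\Int$
denotes relative interior.
\end{notation}

\section{Maximally degenerate Calabi--Yau varieties and their Maurer--Cartan equation}
\label{sec:setting}

In this section we fix the setting, which is that of \cite{CLM}, and list the
features of it that will be used.

\subsection{The variety and its moment map}\label{subsec:moment}

Let $(B,\sP)$ be a compact, connected, oriented integral tropical manifold of
dimension $n$ without boundary, which is positive and strongly simple. Fix a
strictly convex multi-valued piecewise linear function, and open gluing data which
satisfy the lifting and projectivity conditions. Gross and Siebert \cite{GS1}
attach to these a reduced projective variety $X$ with a log structure, log smooth
over the standard log point away from a subset $Z$ of codimension two. Each cell
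$\tau$ gives a toric stratum $X_\tau$ of dimension $\dim\tau$, with open orbit
$O_\tau$. A neighborhood of $O_\tau$ in $X$ is $O_\tau\times\Spec\C[\Sigma_\tau]$.
Here $\Sigma_\tau$ is a complete fan, and in $\C[\Sigma_\tau]$ a product of
monomials is zero unless they lie in a common cone.

We call the $(n-1)$-cells \emph{facets}. The singular locus $\sS\subset B$ and its
essential part $\sS_e\subset\sS$ are closed subsets of the union of the facets,
nowhere dense in each facet. A facet is \emph{singular} if its interior meets
$\sS_e$. The \emph{semi-flat locus} $W_0$ is the union of the interiors of the
maximal cells and of the facets, with $\sS$ deleted from the singular facets. It is
a connected open subset of $B$ with an integral affine structure.

The \emph{modified moment map} $\nu\colon X\to B$ is the moment map of \cite{RS}
followed by the contraction whose existence is assumed in
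\cite[Assumption~3.5]{CLM}. It is a continuous surjection with
$\nu(Z)\subset\sS_e$, and:
\begin{itemize}
\item[(M1)] $\nu^{-1}(\Int\tau)=O_\tau$ for every cell $\tau$, and the fibers over
$\Int\tau$ are connected and invariant under the compact torus of $O_\tau$;
\item[(M2)] every fiber has a basis of Stein neighborhoods.
\end{itemize}
Over $\sS$ these properties of the fibers are part of the assumption. Any other
fiber is a single compact orbit, with neighborhoods of the form
$(\text{polyannulus})\times\{|z^{m_i}|<\epsilon\}$ for generators $m_i$ of
$\Sigma_\tau$. Since $\nu$ is proper, (M1) shows that preimages of connected sets
are connected, and (M2) shows that coherent sheaves have no higher direct images.

\subsection{Local smoothing models}\label{subsec:models}

There is an open cover $\{W_\alpha\}$ of $B$ with $V_\alpha=\nu^{-1}(W_\alpha)$
Stein, and a deformation $\mathbb V_\alpha^\dagger$ of $V_\alpha^\dagger$ over $R$
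of the following kind \cite[\S2.1]{GS2}.
\begin{itemize}
\item[(L1)] $V_\alpha$ is an open subset of the divisor $\{q=0\}$ in an affine toric
variety $Y_\alpha$, where $q$ is a monomial with reduced zero divisor. The space
${}^k\mathbb V_\alpha$ is its thickening in $\{q^{k+1}=0\}$, with the log structure
defined by that divisor.
\end{itemize}
Let $j\colon X\setminus Z\to X$ be the inclusion. Applying $\nu_*j_*$ to the
functions, relative log vector fields, relative log forms and absolute log forms of
$\mathbb V_\alpha^\dagger$, we get sheaves $\cO_\alpha$, $\fg_\alpha$,
$\cK^*_\alpha$ and $\widetilde\cK^*_\alpha$ on $W_\alpha$. The de Rham differential
is written $\partial$. We use the following facts from
\cite[\S1, Thm.~2.11]{GS2} and \cite[\S\S2, 7]{FFR}.
\begin{itemize}
\item[(L2)] These sheaves are direct images of coherent sheaves, and
$\cK_\alpha=\widetilde\cK_\alpha/(d\log q)$. The module $\cK^n_\alpha$ is free of
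rank one, and contraction with a generator identifies $\fg_\alpha$ with
$\cK_\alpha^{n-1}$. For each of these sheaves $\cF$ and each $k\geq1$, the sequence
\begin{equation}\label{eq:flat}
0\longrightarrow{}^0\cF\xrightarrow{\ q^k\ }{}^k\cF\longrightarrow{}^{k-1}\cF\longrightarrow0
\end{equation}
is exact.
\item[(L3)] Two deformations of a Stein open subset of $X^\dagger$ which are locally
given by these models are isomorphic. Away from $Z$ this applies to all log smooth
deformations. The sheaf of automorphisms of such a deformation is $\exp(q\fg)$, and
$\fg$ acts faithfully on functions.
\end{itemize}
Isomorphisms of deformations are always the identity on $X^\dagger$. A
\emph{smoothing} of $X^\dagger$ is a deformation over $R$ glued from the
$\mathbb V_\alpha^\dagger$.

\begin{theorem}[{\cite[Thm.~3.26]{GS2}, \cite[Thm.~1.9]{FFR}}]\label{thm:hodge}
The spectral sequence
$$E_1^{p,i}=H^i(X,j_*\Omega^p_{X^\dagger/\C^\dagger})\Longrightarrow
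\mathbb H^{p+i}(X,j_*\Omega^*_{X^\dagger/\C^\dagger})$$
degenerates at $E_1$.
\end{theorem}

\subsection{Tropical forms and the Maurer--Cartan equation}\label{subsec:mc}

Tropical differential forms \cite[\S5.1]{CLM} are the leading asymptotics, as
$\hbar\to0$, of families of forms which concentrate on rational polyhedra. A
$0$-form is thus a smoothed step function, and a $1$-form a smoothed delta form.
Our proof works for any sheaf $(\sT^*,d)$ of graded commutative real differential
algebras on $B$ with the following properties.
\begin{itemize}
\item[(T1)] $\R\to\sT^*$ is a resolution.
\item[(T2)] $\sT^0$ has partitions of unity.
\item[(T3)] On $W_0$, every germ of $\sT^1$ is supported in a finite union of
rational hyperplanes.
\end{itemize}
The first two are the standing hypothesis \cite[Condition~4.7]{CLM} under which the
equation in Theorem~\ref{thm:main} is defined. The third is part of the definition
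of a tropical form, whose support is its asymptotic support. By (T2), a sheaf of
$\sT^0$-modules on an open subset of $B$ is soft, and so has no higher cohomology.

\begin{remark}
There is also an elementary model of (T1)--(T3). Given a rational subdivision of
$\sP$, take polynomial forms in variables $t_S$ indexed by its closed maximal cells
$S$, subject to $\sum t_S=1$ and to $t_S=dt_S=0$ outside $S$. Pass to the limit over
refinements by $t_S\mapsto\sum_{S'\subset S}t_{S'}$. Then (T1) is the polynomial
Poincar\'e lemma on a simplex, and (T2), (T3) hold by construction.
\end{remark}

Tensor products with $\sT$ are taken over $\R$. For $a\in\sT^*\otimes\fg_\alpha$,
let $\iota_a$ be contraction with $a$ and let $\cL_a=[\iota_a,\partial]$. On
$\sT^*\otimes\widetilde\cK_\alpha$ we have Cartan's identities
\begin{equation}\label{eq:cartan}
[d,\iota_a]=\iota_{da},\qquad[\cL_a,\iota_b]=\iota_{[a,b]},\qquad[\iota_a,\iota_b]=0.
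\end{equation}
(To obtain the signs of \cite{CLM}, replace every vector field by its negative.)
For $\xi\in\sT^0\otimes q\fg_\alpha$ we abbreviate $\exp(\cL_\xi)$ to $e^\xi$.

Choose isomorphisms $\psi_{\alpha\beta}$ between the local models on overlaps. The
Maurer--Cartan equation depends on the following data \cite{CLM2},
\cite[\S4.3]{CLM}.
\begin{itemize}
\item Gluings $g_{\alpha\beta}=e^{\vartheta_{\alpha\beta}}\psi_{\alpha\beta}$, with
$\vartheta_{\alpha\beta}\in\sT^0\otimes q\fg_\beta$, satisfying the cocycle
condition. They turn $\sT^i\otimes\fg_\alpha$, $\sT^i\otimes\cK^p_\alpha$ and
$\sT^i\otimes\widetilde\cK^p_\alpha$ into sheaves $L^i$, $\cA^{p,i}$ and
$\widetilde\cA^{p,i}$ on $B$. The sheaf $L^i$ is called $PV^{-1,i}$ in \cite{CLM}.
\item A global operator $\pdb$ given on $W_\alpha$ by $d+\cL_{\eta_\alpha}$, with
$\eta_\alpha\in qL^1(W_\alpha)$. Its curvature $\mathfrak l\in qL^2(B)$ is locally
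$d\eta_\alpha+\frac12[\eta_\alpha,\eta_\alpha]$.
\item A global generator $\omega$ of $\cA^{n,0}$ which is holomorphic modulo $q$.
\end{itemize}
At order zero $\omega$ exists because $B$ is oriented \cite[\S3]{GS2}. At higher
orders the obstructions to finding these data lie in $H^1$ or $H^2$ of
$\sT^0$-modules, and so vanish. We fix an arbitrary choice.

For $\phi\in qL^1(B)$ put $\pdb_\phi=\pdb+\cL_\phi$. The \emph{Maurer--Cartan
equation} is
\begin{equation}\label{eq:mc}
\mathfrak l_\phi:=\pdb\phi+\tfrac12[\phi,\phi]+\mathfrak l=0.
\end{equation}
A \emph{holomorphic volume form} for a solution $\phi$ is a global generator $\Omega$
of $\cA^{n,0}$ with $\pdb_\phi\Omega=0$. For $\Omega=e^f\omega$, these two equations
make up the extended Maurer--Cartan equation for $\phi+tf$ considered in
\cite[Thm.~4.18]{CLM}.

\section{Smoothing via Euler fields}\label{sec:smoothing}

In this section we prove parts (1) and (2) of Theorem~\ref{thm:main}.

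\subsection{The total de Rham differential}

Let $\phi\in qL^1(B)$ be arbitrary; it need not solve \eqref{eq:mc}. Consider the
derivation
$$\bd_\phi=\pdb_\phi+\partial-\iota_{\mathfrak l_\phi}$$
of $\widetilde\cA$, and of its quotient $\cA$. On $W_\alpha$ put
$a=\eta_\alpha+\phi$, so that $\mathfrak l_\phi=da+\frac12[a,a]$. By
\eqref{eq:cartan},
\begin{equation}\label{eq:conj}
e^{\iota_a}(d+\partial)e^{-\iota_a}
=d+\partial+\cL_a-\iota_{da}-\tfrac12\iota_{[a,a]}=\bd_\phi .
\end{equation}
Hence
\begin{equation}\label{eq:shift}
\bd_\phi^2=0,\qquad \bd_{\phi+b}=e^{\iota_b}\,\bd_\phi\,e^{-\iota_b}
\quad\text{for } b\in qL^1(B).
\end{equation}
If $\Omega$ generates $\cA^{n,0}$, then
\begin{equation}\label{eq:single}
\bd_\phi\Omega=\pdb_\phi\Omega-\iota_{\mathfrak l_\phi}\Omega\ \in\ \cA^{n,1}\oplus\cA^{n-1,2}.
\end{equation}
So $\bd_\phi\Omega=0$ if and only if $\phi$ solves \eqref{eq:mc} and $\Omega$ is a
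holomorphic volume form for it.

Modulo $q$, the operator $\bd_\phi$ is $\bd=d+\partial$. Filter ${}^0\!\cA(B)$ by
$F^p=\bigoplus_{p'\geq p}{}^0\!\cA^{p',*}(B)$. By (T1), (T2) and (M2), the
associated spectral sequence is that of Theorem~\ref{thm:hodge}. Its degeneration is
equivalent to strictness of the differential \cite[Prop.~1.3.2]{De}:
\begin{equation}\label{eq:strict}
F^p\cap\operatorname{im}\bd=\bd(F^p).
\end{equation}

\subsection{Euler fields and the lifting of de Rham classes}

Let $D_1,\dots,D_r$ be the components of $\{q=0\}$ in $Y_\alpha$. Let $E_i$ be the
invariant vector field on $Y_\alpha$ given by the primitive generator of the ray
corresponding to $D_i$. Its flow fixes $D_i$ pointwise, and
$$\iota_{E_i}d\log q=\operatorname{ord}_{D_i}(q)=1$$
by (L1). We call $E_1,\dots,E_r$ the \emph{Euler fields} of the model. The Lie
derivatives $\cL_{E_i}$ kill $d\log q$, so they act on relative forms.

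\begin{lemma}\label{lem:euler}
We have $\cL_{E_1}\cdots\cL_{E_r}=0$ on ${}^0\cK^*_\alpha$.
\end{lemma}

\begin{proof}
On the open orbit of $D_i$, a log form is a sum of terms
$g\,d\log z^{m_1}\wedge\dots\wedge d\log z^{m_p}$, with $g$ a function on that
orbit. The operator $\cL_{E_i}$ kills every factor of such a term. The $\cL_{E_i}$
commute, so their product vanishes on the union of the $r$ open orbits. This union
is dense in the reduced space $V_\alpha\setminus Z$, on which the sheaf of log forms
is locally free. So the product vanishes on $V_\alpha\setminus Z$, and we apply
$\nu_*j_*$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $k\geq1$, let $\phi\in q\cdot{}^kL^1(B)$ be arbitrary, and for $i\leq k$ put
$H_i=H^*({}^i\!\cA(B),\bd_\phi)$. Then the connecting map $\delta$ vanishes in the
long exact sequence
\begin{equation}\label{eq:les}
\cdots\longrightarrow H_0\xrightarrow{\ q^k\ }H_k\longrightarrow H_{k-1}
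\xrightarrow{\ \delta\ }H_0\longrightarrow\cdots
\end{equation}
given by \eqref{eq:flat}.
\end{prop}

\begin{proof}
Pick one Euler field $E_\alpha$ in each model, and a partition of unity
$\chi_\alpha$ subordinate to $\{W_\alpha\}$. Define derivations of $\widetilde\cA$ by
$$\iota=\sum\nolimits_\alpha\chi_\alpha\,\iota_{E_\alpha},\qquad\nabla=[\bd_\phi,\iota].$$
Then $\nabla$ commutes with $\bd_\phi$. Since $\iota(d\log q)=1$, we have
$\nabla q=q$ and $\nabla(d\log q)=0$. So $\nabla$ acts on $\cA$, and it acts on the
sequence \eqref{eq:les}, provided that we let it act as $\nabla+k$ on the two terms
$H_0$.

We claim that $\nabla$ is nilpotent on $H_0$. Let $U\subset W_\alpha$ be open, and
let $E_i$ be any Euler field of that model. The derivation $\iota-\iota_{E_i}$ kills
$d\log q$, so it descends to $\cA|_U$. Modulo $q$ we have
$$\nabla-\cL_{E_i}=[\bd,\iota-\iota_{E_i}].$$
Thus every $\cL_{E_i}$ induces $\nabla$ on $H^*({}^0\!\cA(U),\bd)$, and $\nabla^r=0$
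there by Lemma~\ref{lem:euler}. If $\nabla$ is nilpotent on the cohomology over $U$,
$U'$ and $U\cap U'$, then it is nilpotent over $U\cup U'$, by the Mayer--Vietoris
sequence. Adding the members of a finite subcover of $\{W_\alpha\}$ one at a time
proves the claim.

Let $P(t)=t(t-1)\cdots(t-k+1)$. By the claim and the sequences \eqref{eq:les} of
orders less than $k$, some power $P(\nabla)^N$ kills $H_{k-1}$. Hence
$$P(\nabla+k)^N\circ\delta=\delta\circ P(\nabla)^N=0.$$
On $H_0$ the operator $P(\nabla+k)$ is the sum of $k!$ and a nilpotent operator, so it
is invertible. Therefore $\delta=0$.
\end{proof}

\subsection{Solving the Maurer--Cartan equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
At order zero we have the pair $(0,\omega)$. Let $k\geq1$, and suppose that
$\bd_\phi\Omega=0$ at order $k-1$. Lift $\phi$ and $\Omega$ arbitrarily to order $k$.
By \eqref{eq:single},
$$\bd_\phi\Omega=q^k\gamma,\qquad\gamma\in F^{n-1}.$$
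The class of $\gamma$ is $\delta[\Omega]$, which is zero by
Proposition~\ref{prop:lift}. By \eqref{eq:strict}, $\gamma=\bd\beta$ for some
$\beta\in F^{n-1}$ of total degree $n$. By (L2) we can write
$$\beta=\beta_0+\iota_b\Omega,\qquad\beta_0\in{}^0\!\cA^{n,0}(B),\quad b\in{}^0L^1(B).$$
Put $\phi'=\phi+q^kb$ and $\Omega'=\Omega-q^k\beta_0$. Since $q^{k+1}=0$,
\eqref{eq:shift} gives
$$\bd_{\phi'}\Omega'=e^{q^k\iota_b}\,\bd_\phi(\Omega-q^k\beta)=0.$$
So every pair lifts.

If the chosen lift $\phi$ already solves \eqref{eq:mc} at order $k$, then
$\gamma\in F^n$. We may then take $\beta\in F^n$, that is, $b=0$, so that $\Omega$
lifts while $\phi$ is unchanged. By induction on the order, every solution has a
holomorphic volume form. This holds over $R$ as well as over each $R_k$.
\end{proof}

\subsection{The smoothing defined by a solution}\label{subsec:smoothing}

From now on $\phi$ is a solution over $R$. The following argument is standard;
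compare \cite[\S5.3]{CLM2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
On $W_\alpha$ we have $\pdb_\phi=d+\cL_a$ with $da+\frac12[a,a]=0$. Suppose that
$a\equiv q^ia_i$ modulo $q^{i+1}$, where $i\geq1$. Then $da_i=0$. Since $V_\alpha$ is
Stein, $H^1(W_\alpha,{}^0\fg_\alpha)=0$, so $a_i=db$ for some $b$. Lift $b$ to $R$.
Conjugation by $e^{q^ib}$ replaces $a$ by a solution divisible by $q^{i+1}$.
Continuing, we find $\theta_\alpha\in qL^0(W_\alpha)$ with
$e^{\theta_\alpha}\pdb_\phi e^{-\theta_\alpha}=d$.

The maps $e^{\theta_\beta}g_{\alpha\beta}e^{-\theta_\alpha}$ satisfy the cocycle
condition and commute with $d$. Each has the form $e^\xi\psi_{\alpha\beta}$ with
$\xi\in\sT^0\otimes q\fg_\beta$. Then $\cL_\xi=\log e^\xi$ commutes with $d$, so
$d\xi=0$, and $\xi\in q\fg_\beta$ by (T1). Thus these maps are isomorphisms of the
local models, and they glue the models to a smoothing.
\end{proof}

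The direct image of the structure sheaf of this smoothing is
$\cO_\phi=\ker\pdb_\phi\subset\cA^{0,0}$, and by construction
\begin{equation}\label{eq:local}
\cO_\phi|_{W_\alpha}\cong\cO_\alpha,\qquad
(\cA^{0,*},\pdb_\phi)=(\sT^*\otimes\cO_\phi,d).
\end{equation}
The same holds for forms and vector fields. In particular, a holomorphic volume form
for $\phi$ is a relative log volume form on the smoothing.

\section{From volume forms to scattering diagrams}\label{sec:scattering}

In this section we prove part (3) of Theorem~\ref{thm:main}.

\subsection{The semi-flat sheaf and scattering diagrams}\label{subsec:diagrams}

We begin with the definitions of \cite[\S\S5.2.1, 5.2.2, 5.3.1]{CLM}. Choose a
positive side for each facet. The \emph{semi-flat sheaf} $\Osf$ on $W_0$ is
$\nu_*\cO_{O_\sigma}\otimes R_k$ over the interior of a maximal cell $\sigma$. Near a
component of $W_0\cap\rho$, for a facet $\rho$, it is the direct image of the
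structure sheaf of
\begin{equation}\label{eq:node}
\{z_+z_-=q^l\}\subset(\C^*)^{n-1}_w\times\C^2\times\Spec R_k,
\end{equation}
where $l\geq1$ depends on $\rho$. These pieces are glued by monomial changes of
coordinates. The form
$$\omega_0=d\log w_1\wedge\dots\wedge d\log w_{n-1}\wedge d\log z_+,$$
written in oriented coordinates, is therefore defined on all of $W_0$. Let
$\fh_{\mathrm{sf}}$ be the sheaf of relative log vector fields $v$ with
$\cL_v\omega_0=0$. The \emph{tropical vertex group} is $\exp(q\fh_{\mathrm{sf}})$.

Over a component of $W_0\cap\rho$, the log structure of $X^\dagger$ is specified by an
invertible \emph{slab function} $f(w)$, which is $1$ unless $\rho$ is singular. It
defines an automorphism of \eqref{eq:node} preserving $\omega_0$:
$$\Theta_\rho\colon\quad w\mapsto w,\qquad z_+\mapsto f^{-1}z_+,\qquad z_-\mapsto fz_-.$$

Let $\Theta$ be an automorphism of $\Osf$ defined near a cooriented hypersurface. To
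\emph{reglue} $\Osf$ by $\Theta$ is to keep all stalks, but to let a germ $s$ at a
point of the hypersurface restrict to $s$ on the negative side and to $\Theta(s)$ on
the positive side.

\begin{definition}\label{def:diagram}
A \emph{$k^{\text{th}}$-order scattering diagram} $\sD$ is a countable family of
cooriented $(n-1)$-dimensional rational polyhedra $\bw$, each contained in a cell of
$\sP$, together with sections $\Xi_\bw$ of $\exp(q\cdot{}^k\fh_{\mathrm{sf}})$ near
$\bw$. The family is locally finite in $W_0$, and two members meet in dimension at
most $n-2$. If $\bw$ lies in a singular facet $\rho$, it is required to avoid $\sS$;
it is then a \emph{slab}, with factor $\Theta_\bw=\Theta_\rho\circ\Xi_\bw$. Otherwise
it is a \emph{wall}, with factor $\Theta_\bw=\Xi_\bw$.

The \emph{joints} are the $(n-2)$-cells of the induced decomposition of $\bigcup\bw$.
Let $W_0(\sD)$ be their complement in $W_0$, and let $\inc\colon W_0(\sD)\to B$ be the
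inclusion. The \emph{wall-crossing sheaf} $\cO_\sD$ on $W_0(\sD)$ is $\Osf$ reglued by
all the $\Theta_\bw$. The diagram is \emph{consistent} if
$(\inc_*\cO_\sD)|_{W_\alpha}\cong{}^k\cO_\alpha$ as sheaves of $R_k$-algebras for
every $\alpha$.
\end{definition}

Let $\Oin$ be $\Osf$ reglued along all facets by the $\Theta_\rho$. Near $\rho$, its
sections $z_+'=fz_+$ and $z_-$ restrict to monomials on the positive and the negative
side respectively, and satisfy $z_+'z_-=fq^l$. This is the equation which defines the
log structure of $X^\dagger$ along $O_\rho$ \cite{GS1,GS2}. So $\Oin$ is the direct
image of the structure sheaf of a log smooth deformation of $X^\dagger$ over $W_0$,
which we call the \emph{initial model}. It carries the volume form $\omega_0$. Let
$\fg$ be its sheaf of relative log vector fields, and let $\fh\subset\fg$ consist of
the \emph{divergence free} ones, that is, those which preserve $\omega_0$.

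For a maximal cell $\sigma$, the equality $\Oin=\Osf$ on $\Int\sigma$ extends to an
isomorphism
\begin{equation}\label{eq:side}
\Oin\cong\Osf\quad\text{near }\sigma\cap W_0,
\end{equation}
which preserves $\omega_0$. On the stalks along a facet $\rho$, it is the identity if
$\sigma$ lies on the negative side of $\rho$, and $\Theta_\rho$ otherwise.

\subsection{Volume preserving charts}

Fix $k$ and $x\in W_0$. If $x$ is interior to a maximal cell, let $z^m$, $m\in\Z^n$, be
the monomials of its torus. If $x$ lies on a facet, write $m=(m',m_n)$, and let $z^m$
denote $w^{m'}z_+^{m_n}$ for $m_n\geq0$ and $w^{m'}z_-^{-m_n}$ for $m_n\leq0$. In both
cases a germ of $\Oin$ at $x$ is uniquely a series
\begin{equation}\label{eq:laurent}
g=\sum_{m\in\Z^n}a_mz^m,\qquad a_m\in R_k,
\end{equation}
converging absolutely near $\nu^{-1}(x)$. Indeed, by eliminating $z_+z_-$, a germ on
\eqref{eq:node} along $\nu^{-1}(x)$ is uniquely written as
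$g_0(w)+z_+g_+(w,z_+)+z_-g_-(w,z_-)$ with $R_k$-valued holomorphic functions, and these
have Laurent expansions by (M1). The module $\fg_x$ has a basis
$\partial_1,\dots,\partial_n$ of invariant fields, with
\begin{equation}\label{eq:div}
\partial_iz^m=m_iz^m,\qquad
\cL_{\sum g_i\partial_i}\,\omega_0=\Big(\sum\partial_ig_i\Big)\omega_0 .
\end{equation}
These formulas do not involve $q$. So the module isomorphism
${}^k\fg_x\cong{}^0\fg_x\otimes R_k$ given by \eqref{eq:laurent} identifies ${}^k\fh_x$
with ${}^0\fh_x\otimes R_k$. In particular $\fh\cap q\fg=q\fh$, and \eqref{eq:flat} is
exact for $\fh$.

\begin{lemma}\label{lem:constant}
A germ $g\omega_0$ is $\partial$-exact if and only if the constant term $a_0$ of $g$ is
zero. If this holds and $g$ is divisible by $q^e$, then $g\omega_0=\cL_v\omega_0$ for some
$v\in q^e\fg_x$.
\end{lemma}

\begin{proof}
The exact $n$-forms are the forms $\partial\iota_v\omega_0=\cL_v\omega_0$, and they have
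no constant term by \eqref{eq:div}. Conversely, for $m\neq0$ let $i(m)$ be the first index
with $m_{i(m)}\neq0$, and take
$v=\sum_{m\neq0}m_{i(m)}^{-1}\,a_mz^m\,\partial_{i(m)}$. This converges absolutely
wherever $g$ does.
\end{proof}

A \emph{chart} at $x$ is an isomorphism $c\colon{}^k\cO_\phi\to{}^k\Oin$ of deformations,
defined near $x$. By (M2) and (L3), charts exist, and two of them differ by $e^v$ with
$v\in q\fg_x$.

\begin{prop}\label{prop:moser}
There is a holomorphic volume form $\Omega$ for $\phi$ over $R$ such that, for every $k$
and every $x\in W_0$, some chart at $x$ takes $\Omega$ to $\omega_0$.
\end{prop}

\begin{proof}
Start with any holomorphic volume form $\Omega$ over $R$. For a chart $c$ at $x$, let
$\lambda(x)\in R_k$ be the constant term of $c(\Omega)/\omega_0$. By
Lemma~\ref{lem:constant}, it is the unique constant for which
$c(\Omega)-\lambda(x)\omega_0$ is exact at $x$. It does not depend on $c$, because $e^v$
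changes an $n$-form by an exact form. It is locally constant in $x$, because a form which
is exact at $x$ is exact nearby. As $W_0$ is connected, letting $k$ vary gives a single
element $\lambda\in R$.

Modulo $q$, the ratio $\Omega/\omega_0$ is an invertible function on $\nu^{-1}(W_0)$. It
extends to $X$ by Lemma~\ref{lem:hartogs}, so it is a nonzero constant. Thus $\lambda$ is a
unit. After dividing $\Omega$ by $\lambda$, we have $\lambda=1$ and $\Omega\equiv\omega_0$
modulo $q$.

Now suppose that $c(\Omega)=(1+g)\omega_0$, with $g$ divisible by $q^e$ and $e\geq1$. Since
$\lambda=1$, the constant term of $g$ is zero. Take $v$ as in Lemma~\ref{lem:constant}. The
chart $\exp(-\cL_v)\circ c$ takes $\Omega$ to $\omega_0$ modulo $q^{e+1}$. After at most $k$
such steps we have the required chart.
\end{proof}

We fix this $\Omega$, and call a chart \emph{unimodular} if it takes $\Omega$ to $\omega_0$.
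Over the interior of a maximal cell, $\lambda$ is $(2\pi\sqrt{-1})^{-n}$ times the integral
of $\Omega$ over the torus fiber. So $\lambda=1$ is the normalization by the period over the
vanishing torus used in \cite{CLM}.

\subsection{A divergence free gauge}

\begin{definition}
A \emph{gauge} of order $k$ is an isomorphism
$\Psi\colon\sT^*\otimes{}^k\cO_\phi\to\sT^*\otimes{}^k\Oin$ over $W_0$ which is locally of
the form $e^\xi c$, for a chart $c$ and $\xi\in\sT^0\otimes q\fg$, and whose action on forms
takes $\Omega$ to $\omega_0$.
\end{definition}

Any chart can serve as $c$, and we always take a unimodular one. Then
$e^\xi\omega_0=\omega_0$. Taking the logarithm of $e^\xi$ gives $\cL_\xi\omega_0=0$. So the
gauges are precisely the isomorphisms which are locally of the form
\begin{equation}\label{eq:gauge}
\Psi=e^\xi c,\qquad c\text{ unimodular},\quad\xi\in\sT^0\otimes q\fh .
\end{equation}

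\begin{lemma}\label{lem:gauge}
There is a compatible system of gauges of all orders.
\end{lemma}

\begin{proof}
At order zero take the identity. Given a gauge of order $k-1$, write it locally as in
\eqref{eq:gauge}, using the reduction of a unimodular chart of order $k$. Lifting $\xi$ lifts
the gauge locally. By \eqref{eq:flat} for $\fh$, the local lifts form a torsor under
$\sT^0\otimes{}^0\fh$. This sheaf has no first cohomology on $W_0$, so there is a global lift.
\end{proof}

By \eqref{eq:local} and \eqref{eq:gauge}, any gauge satisfies
\begin{equation}\label{eq:zeta}
\Psi\,\pdb_\phi\,\Psi^{-1}=e^\xi\circ d\circ e^{-\xi}=d+\cL_\zeta,\qquad
\zeta=-\sum_{i\geq0}\frac{(\ad\xi)^i}{(i+1)!}\,d\xi .
\end{equation}
The left side is global, so $\zeta$ is a section of $\sT^1\otimes q\fh$ over $W_0$. It
satisfies $d\zeta+\frac12[\zeta,\zeta]=0$ because $\pdb_\phi^2=0$. This is the divergence free
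solution of Theorem~\ref{thm:main}(3).

\subsection{The scattering diagram of a solution}\label{subsec:construction}

Fix $k$ and any gauge $\Psi$ of order $k$. By (T3), there is a locally finite cover of $W_0$
by open sets $U$ on which \eqref{eq:gauge} holds with a finite sum
$$\xi=\sum\nolimits_it_i\otimes v_i,\qquad t_i\in\sT^0(U),\quad v_i\in(q\fh)(U),$$
and with every $dt_i$ supported in finitely many rational hyperplanes. Take a locally finite
rational triangulation of the open set $W_0$ in which every closed simplex lies in a cell of
$\sP$ and in some $U$. A simplex meets only finitely many of the sets $U$. So after
subdividing we may assume that all the $dt_i$, and hence $\zeta$, are supported in the
$(n-1)$-skeleton.

Let $\bw$ be an $(n-1)$-simplex. Coorient it, using the chosen coorientation of the facet if
it lies in one, and pick $U\supset\bw$. By (T1), each $t_i$ is equal near $\bw$ to a constant
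$t_i^\pm$ on the open $n$-simplex on either side. Put
\begin{equation}\label{eq:jump}
\xi_\pm=\sum\nolimits_it_i^\pm v_i\in(q\fh)(U),\qquad\Xi_\bw=e^{\xi_+}e^{-\xi_-}.
\end{equation}
Using \eqref{eq:side} for the maximal cell on the negative side of $\bw$, we regard $\Xi_\bw$
as a section of the tropical vertex group near $\bw$. The pairs $(\bw,\Xi_\bw)$ form a
scattering diagram, which we denote by $\sD=\sD(\phi)$.

The factors are determined by the asymptotics of $\zeta$. Indeed, near $\Int\bw$ the element
$h=e^\xi e^{-\xi_-}$ satisfies
\begin{equation}\label{eq:step}
h\circ d\circ h^{-1}=d+\cL_\zeta,\qquad h_-=\mathrm{id},\qquad h_+=\Xi_\bw,
\end{equation}
where $h_\pm$ is obtained by replacing each step function by its limiting value on the
corresponding side. Two solutions of the first equation differ by a holomorphic factor on the
right, so the first two equations determine $h$.

\begin{remark}
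Equation \eqref{eq:step} is the rule which defines the factors in \cite[\S5.3.2]{CLM}, where
$\zeta$ is called $\zeta_0$. There $\zeta$ is first moved to the semi-flat sheaf, by conjugating
with a step function from $\mathrm{id}$ to $\Theta_\rho$. This gives the element called
$\phi_{\mathrm{in}}+\phi_{\mathrm{s}}$. The conjugation is then undone in order to compute the
factor of a slab. So for a given gauge the two constructions give the same diagram, up to
subdivision and trivial walls.
\end{remark}

\begin{theorem}\label{thm:consistent}
There is an isomorphism ${}^k\cO_\phi|_{W_0(\sD)}\cong\cO_\sD$ of sheaves of $R_k$-algebras,
and $\sD$ is consistent.
\end{theorem}

\begin{proof}
On an open $n$-simplex $\xi$ is holomorphic, so $\Psi$ restricts there to an isomorphism
$\cO_\phi\to\Oin=\cO_\sD$. At a point $x\in\Int\bw$ we use the isomorphism
$$e^{\xi_-}c\colon\cO_{\phi,x}\longrightarrow\cO_{\mathrm{in},x}=\cO_{\sD,x}.$$
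Let $s\in\cO_{\phi,x}$ have image $s'$. The factor $\Theta_\rho$ of a slab is already built into
the restriction maps of $\Oin$. So the restrictions of $s'$ in $\cO_\sD$ to the negative and the
positive side are, respectively, the restrictions in $\Oin$ of
$$s'=e^{\xi_-}c(s)\qquad\text{and}\qquad\Xi_\bw(s')=e^{\xi_+}c(s).$$
Each is equal to $\Psi(s)$ on its side. Hence the maps on stalks form an isomorphism of sheaves.

By Lemma~\ref{lem:hartogs}, it follows that
$\inc_*\cO_\sD\cong\inc_*({}^k\cO_\phi|_{W_0(\sD)})={}^k\cO_\phi$. By \eqref{eq:local}, this sheaf
is isomorphic to ${}^k\cO_\alpha$ on $W_\alpha$.
\end{proof}

Lemma~\ref{lem:gauge}, equation \eqref{eq:zeta} and Theorem~\ref{thm:consistent} prove part (3),
and this completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Extension of functions from the semi-flat locus}\label{sec:hartogs}

The following lemma uses nothing from \S\ref{sec:scattering}.

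\begin{lemma}\label{lem:hartogs}
Let $W$ be the complement in $W_0$ of a locally finite union of closed polyhedra of dimension at
most $n-2$, and let $\inc\colon W\to B$ be the inclusion. Then the restriction map
$\cF\to\inc_*(\cF|_W)$ is an isomorphism for $\cF=\nu_*\cO_X$ and for $\cF={}^k\cO_\phi$.
\end{lemma}

\begin{proof}
For a cell $\tau$ put $\cF_\tau=\nu_*\cO_{X_\tau}$. If $\dim\tau\geq n-1$, then restriction is
injective for $\cF_\tau$. Indeed, a nonempty connected open subset of $\Int\tau$ meets $W$ and has
connected preimage, so the identity theorem applies, and $O_\tau$ is dense in $X_\tau$.

Next we show that restriction is surjective for a maximal cell $\sigma$. Let $N$ be convex and open
in $\sigma$, and let $s$ be holomorphic on $\nu^{-1}(N\cap W)\subset X_\sigma$. The set
$N\cap W\cap\Int\sigma$ is connected. Its preimage is therefore a Reinhardt domain, on which $s$ is
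a single Laurent series $\sum a_mz^m$. Over $\Int\sigma$, which is disjoint from $\sS$, the map $\nu$
is the quotient by the compact torus. So this domain is dense in $\nu^{-1}(N\cap\Int\sigma)$. The set
where a Laurent series converges absolutely is logarithmically convex, and a convex set containing a
dense subset of an open set contains that open set. Hence the series converges locally uniformly on
all of $\nu^{-1}(N\cap\Int\sigma)$.

Let $\rho$ be a facet whose interior meets $N$, and use coordinates
$(w,z)\in(\C^*)^{n-1}\times\C$ on $O_\sigma\cup O_\rho$. There is a point $(w^0,0)$ lying over
$N\cap W\cap\Int\rho$. By (M1), $s$ stays bounded on the tori $\{|w_i|=|w^0_i|,\ |z|=\epsilon\}$ as
$\epsilon\to0$. By Cauchy's estimate, the series contains no negative power of $z$. By the maximum
principle on small discs in the $z$-direction, it then converges locally uniformly near every point of
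$\nu^{-1}(N\cap\Int\rho)$. The remaining orbits have codimension at least two in the normal variety
$X_\sigma$. So the sum extends to $\nu^{-1}(N)$, and by density it extends $s$.

Now consider the sequence
$$0\longrightarrow\nu_*\cO_X\longrightarrow\bigoplus_{\dim\sigma=n}\cF_\sigma
\longrightarrow\bigoplus_{\dim\rho=n-1}\cF_\rho ,$$
whose last map takes the difference of the two restrictions to each facet. It is exact. This can be
checked on the rings $\C[\Sigma_\tau]$ one monomial at a time, where it says that the maximal cones
containing a given point of a complete fan are connected through codimension one cones containing that
point. The functor $\cF\mapsto\inc_*(\cF|_W)$ is left exact. Restriction is bijective on the middle
term and injective on the last, so it is bijective on the first.

Finally ${}^0\cO_\phi=\nu_*\cO_X$, and the statement for ${}^k\cO_\phi$ follows by induction on $k$,
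from \eqref{eq:flat} and the snake lemma.
\end{proof}

\end{document}
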